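# Optimal Statistical Test for Dynamical Nonstationarity in Low-Noise Time-Series Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Close returns of an orbit can reveal a drift in the equations of motion that is far smaller than ordinary statistical error. We give a neighbor-based test of stationarity whose level is rigorously controlled when the null hypothesis is deterministic chaos. For an unknown $C^\beta$ expanding map in $d$ dimensions, it detects from $N$ noise-free observations a drift of size $N^{-\beta/d-1/2}$ when $d\ge2$, and $N^{-\beta-1}$ when $d=1$, up to logarithmic factors. We prove that no test does better, and we determine how the threshold changes with the noise level.

---

Methods that reconstruct dynamics from one observed orbit take for granted that the equations of motion stayed fixed while it was recorded. Kennel [1] proposed to check this by asking whether neighbors in state space are unusually close in time. He corrected heuristically for serial dependence, and noted that the level of the resulting test is not calibrated for chaotic data. Its sensitivity was not quantified. The later guarantees that I know of, reviewed at the end, do not go below the parametric scale $N^{-1/2}$ for an unknown map.

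This work addresses both calibration and sensitivity. For expanding maps of smoothness $\beta$ with noise level $\sigma$, the smallest detectable drift turns out to be, up to powers of $\log N$,

$$
\delta_*=\begin{cases}
N^{-\beta/d-1/2}+\sigma N^{-1/2}, & d\ge2,\\[2pt]
N^{-\beta-1}+(\sigma N^{-\beta-1})^{1/2}+\sigma N^{-1/2}, & d=1.
\end{cases}\tag{1}
$$

A single test attains this threshold without knowing the map or the noise level, and given only an upper bound on $\beta$.

As motivation only, suppose the map shifts by $\delta$ halfway through the record. For $N^{-2/d}\le r\le N^{-1/d}$ there are about $N^2r^d$ pairs of visits, one early and one late, within distance $r$ of each other. Their successors differ by $\delta$, plus noise, plus a term of order $r$ from the slope of the map. A local polynomial fit finds the slope to accuracy $N^{-(\beta-1)/d}$. Subtracting the fit and averaging over the pairs should therefore resolve

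$$
\delta\approx\frac{\sigma+rN^{-(\beta-1)/d}}{Nr^{d/2}} .
$$

Minimizing over $r$ gives (1). For $d\ge2$ it is best to use all neighbors, while for clean one-dimensional data the few closest returns are best.

The test is as follows. The record $y_1,\dots,y_N$ lies in $\mathbb R^d$ or in the torus $\mathbb T^d=\mathbb R^d/\mathbb Z^d$. Fix a level $\alpha$ and a degree $m\ge1$, and write $\ell=\log N$. An *$r$-cell* is a cube of the dyadic grid of side $r$. Throughout, $N$ is large.

1. *Thin and dither.* Put $L=\lceil\ell^2\rceil$, $n=\lfloor(N-1)/L\rfloor$ and $t_j=jL$. For $j\le n$ form
$$U_j=y_{t_j}+w_j,\qquad V_j=y_{t_j+1}+w_j'.$$
The coordinates of $w_j,w_j'$ are independent, with density $e^{-|w|/\varsigma}/2\varsigma$, where $\varsigma=\exp(-\ell^{3/2})$.

2. *Fit on the odd indices.* Let $\rho$ be the power of two with $\ell^2/n\le\rho^d<2^d\ell^2/n$. Split each $\rho$-cell into $(4dm^2)^d$ equal subcubes, and keep the first odd-indexed $U_j$ in each. Fit $V_j$ at these nodes by a least-squares polynomial $\hat f$ of degree $m$, of minimal norm if not unique. For even $j$ put $e_j=V_j-\hat f(U_j)$, or $e_j=0$ if the cell has no nodes. On the torus, the $V_j$ belonging to one $\rho$-cell are first lifted to $\mathbb R^d$, within $1/2$ in each coordinate of the response at its first node.

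3. *Match the even indices.* Choose distinct dyadic intervals $I,J\subset[0,1)$ of equal length at least $1/\ell$, and a dyadic cube $Q\subset[0,1)^d$ of side at least $1/\ell$. Choose also a dyadic $r\in[N^{-2},\rho]$ and a coordinate $k$. In each $r$-cell inside $Q$, match the first visit $U_i$ having $t_i/N\in I$ with the first visit $U_j$ having $t_j/N\in J$, then the second with the second, and so on. With $D_{ij}=e_i^k-e_j^k$ and $0/0=0$, set
$$S=\sum D_{ij}\Big/\Big(\sum D_{ij}^2\Big)^{1/2}.$$

4. *Decide.* Let $B=O(\ell^{d+3})$ be the number of choices of $(I,J,Q,r,k)$. Reject stationarity if $S>z=\sqrt{2\log(B/\alpha)}$ for any of them.

The dither is smaller than every power of $1/N$. Its purpose is to make a thinned deterministic orbit close in total variation to an independent sample.

**Theorem 1 (level).** *(a) If the law of $(U_j,V_j)_{j\le n}$ is within total variation distance $\tau$ of that of an i.i.d. sequence, the test rejects with probability at most $\alpha+\tau$.*

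*(b) Let $y_t\in\mathbb R^d$ be a stationary function of a stationary sequence $(\omega_t)_{t\in\mathbb Z}$ that is absolutely regular at a geometric rate. Suppose that for each $k$ some function of $\omega_{t-k},\dots,\omega_{t+k}$ approximates $y_t$ in $L^1$ within $C\theta^k$, where $\theta<1$. Then $\tau$ decreases faster than every power of $N$.*

*Proof.* (a) It suffices to treat i.i.d. pairs. Fix $(I,J,Q,r,k)$, and condition on the odd pairs and on the $r$-cell of every even $U_j$. This fixes $\hat f$ and the matching. The even pairs remain independent, and two matched pairs have the same conditional law. The $D_{ij}$ are thus independent and symmetric, so given their absolute values their signs are fair coins [2]. Hoeffding's inequality gives $\mathbb P(S>z)\le e^{-z^2/2}=\alpha/B$. Now sum over the $B$ choices.

(b) Replace each $y_t$ by its approximation with $k=\lfloor L/4\rfloor$. Translating the dither by $u$ changes its law by at most $\|u\|_1/2\varsigma$ in total variation, so the replacement costs at most $Cn\theta^k/\varsigma$. The new pairs depend on blocks of $\omega$ separated by gaps of at least $L/2-1$. Their joint law is within $n$ times the mixing coefficient at that gap of the product law [3, Lemma 4.1]. Both errors are at most $e^{-c\ell^2}$. ∎

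Part (b) covers deterministic strange attractors. The SRB measure of a topologically mixing Axiom A attractor of a $C^2$ diffeomorphism is the image, under a Hölder coding, of a Gibbs measure on a subshift that is absolutely regular at a geometric rate [4]. Delay vectors of any Hölder observable therefore qualify, with or without i.i.d. integrable measurement noise. No density, dimension or valid embedding is needed.

To discuss sensitivity we need a model of drift. Fix $\beta\ge2$ and $1<\lambda<2$. Let $\mathcal E$ be the class of maps of $\mathbb T^d$ with

$$|Df(x)v|\ge\lambda|v|\ \text{ for all }x,v,\qquad \|Df\|_{C^{\beta-1}}\le H .$$

Here $H$ exceeds the corresponding norm for $x\mapsto2x$. For integer $\gamma$, the space $C^\gamma$ means that derivatives of order $\gamma-1$ are Lipschitz. The record is generated by

$$x_{t+1}=f_t(x_t)+\varepsilon_t,\qquad y_t=x_t+\eta_t,\qquad f_t\in\mathcal E,$$

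with $x_1$ uniform. The sequences $(\varepsilon_t)$ and $(\eta_t)$ are i.i.d., and independent of each other and of $x_1$. Their laws are unknown, subject to $\mathbb Ee^{|\varepsilon_t|/\sigma}\le2$ and $\mathbb Ee^{|\eta_t|/\sigma}\le2$. The value $\sigma=0$ means no noise.

The null hypothesis $H_0$ says that all $f_t$ are equal. Fix $A\ge1$ and $0<\kappa\le1/4$. The alternative $H_1(\delta)$ says that $f_t=f_1+g_t$ with $\|g_t\|_{C^1}\le A\delta\le1/8$, and that

$$g_t^k(x)-g_{t'}^k(x)\ge\delta\qquad(t/N\in I,\ t'/N\in J,\ x\in Q)\tag{2}$$

for some coordinate $k$, some intervals $I,J\subset[0,1]$ of length $\kappa$, and some cube $Q$ of side $\kappa$. Steps, ramps and slow modulations of a parameter are included. From now on, constants $c,C$ depend only on $d,\beta,\lambda,H,A,\kappa,m,\alpha$.

**Theorem 2 (optimal sensitivity).** *Let $m\ge\beta-1$ and $0\le\sigma\le\ell^{-3}$. There is a constant $K$ for which the following hold as $N\to\infty$.*

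*(a) Uniformly over $H_0$, the test rejects with probability at most $\alpha+e^{-c\ell^2}$.*

*(b) If $\delta\ge\ell^K\delta_*$, it rejects with probability tending to one, uniformly over $H_1(\delta)$.*

*(c) If $\delta\le\ell^{-K}\delta_*$, every test satisfies*
$$\sup_{H_0}\mathbb P(\text{reject})+\sup_{H_1(\delta)}\mathbb P(\text{accept})\ge1-o(1).$$

The proof begins with loss of memory for time-dependent expanding maps, which is known [5]. We include the argument because we need its constants to be uniform. Write $[\varphi]$ for the Lipschitz constant of $\log\varphi$. Let $b$ bound $[\,|\det Df|\,]$ on $\mathcal E$, and put $a=1+b/(\lambda-1)$. Call a probability density *regular* if $[\varphi]\le a$. Regular densities lie between $1/C$ and $C$.

**Lemma 1.** *Let $P_1,P_2,\dots$ be transfer operators of maps in $\mathcal E$.*

*(i) Each $P_i$ preserves regularity. If $\varphi$ is a density with $[\varphi]\le\exp(2\ell^{3/2})$, then $P_k\cdots P_1\varphi$ is regular for $k\ge L/3$.*

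*(ii) There is $\theta<1$ such that $\|P_k\cdots P_1(\varphi-\psi)\|_\infty\le C\theta^k$ for regular $\varphi,\psi$.*

*(iii) If $P,P'$ belong to $T,T+g\in\mathcal E$, then $\|P\varphi-P'\varphi\|_\infty\le C\|g\|_{C^1}$ for regular $\varphi$.*

*Proof.* Recall that $P\varphi(x)=\sum_{Ty=x}\varphi(y)/|\det DT(y)|$. Lifting a geodesic pairs the preimages of two points, at distances smaller by a factor of at least $\lambda$. Hence $[P\varphi]\le([\varphi]+b)/\lambda$, and iteration gives (i).

For regular $\varphi$ this also gives $[P\varphi]\le a'=(a+b)/\lambda<a$. Since $P\varphi\ge1/C$, we can write $P\varphi=(1-\theta)+\theta\varphi'$ with $\varphi'$ regular, where $1-\theta=(1-a'/a)/C$. Thus $P(\varphi-\psi)=\theta(\varphi'-\psi')$, and (ii) follows by iteration.

In (iii) we may assume $\|g\|_{C^1}<(\lambda-1)/2$, since otherwise the claim is trivial. Following preimages along the expanding maps $T+ug$, $0\le u\le1$, pairs them at distance $O(\|g\|_{C^1})$. Paired terms of the two sums then have ratio $1+O(\|g\|_{C^1})$. ∎

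**Lemma 2.** *The law of $(U_j,V_j)_{j\le n}$ is within $e^{-c\ell^2}$ in total variation of the law of independent pairs*

$$U_j=X_j+\nu_j,\qquad V_j=f_{t_j}(X_j)+\nu_j'.$$

*Here $(\nu_j,\nu'_j)$ has the law of $(\eta_1+w_1,\ \varepsilon_1+\eta_2+w_1')$ and is independent of $X_j$, whose density $\pi_j$ lies between $1/C$ and $C$. Under $H_0$ the $\pi_j$ coincide. Under $H_1(\delta)$ with $\delta\ge N^{-\beta-1}$, we have $\|\pi_i-\pi_j\|_\infty\le C\delta\ell$.*

*Proof.* Put $k=\lfloor L/2\rfloor$. Let $\pi_j$ be the density at time $t_j$ of an orbit started uniformly at time $t_j-k$. Condition on all the $\varepsilon_t$ and $\eta_t$, and note that the maps $f_t+\varepsilon_t$ lie in $\mathcal E$.

Suppose that the density of $x_{t_j}$ given the earlier pairs is regular, as it is for $j=1$. Observing $U_j$, and one step later $V_j$, multiplies the density each time by a translate of the dither density. Each multiplication raises $[\,\cdot\,]$ by at most $\sqrt d/\varsigma$. By Lemma 1(i), the conditional density is regular again at time $t_{j+1}-k$ and remains so. By Lemma 1(ii), at time $t_{j+1}$ it is within $C\theta^k$ of the density obtained from a uniform start at $t_{j+1}-k$.

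This last density depends only on the $k$ intervening $\varepsilon_t$. They are independent of the earlier pairs and of the noise in the next pair. Averaging over the noise shows that each pair, given its predecessors, is within $C\theta^k$ of the stated law. These errors add over $j$.

Finally, compare $\pi_j$ with the density obtained by using $f_1$ throughout, with the same noise. Exchange the $k$ operators one at a time. An exchange followed by $i$ further steps contributes at most $C\min(\delta,\theta^i)$. This follows from (ii), (iii), and the fact that products of the operators are positive and map $1$ to a bounded function. The sum over $i$ is at most $C\delta\ell$. ∎

Theorem 2(a) now follows from Lemma 2 and Theorem 1(a).

*Proof of Theorem 2(b).* We may work with the independent pairs of Lemma 2. We may also condition on $|\nu_j|,|\nu_j'|\le\bar\sigma=C\ell(\sigma+\varsigma)$ for all $j$, an event of probability $1-o(1)$. The noise pairs remain i.i.d. and independent of the $X_j$, and each $U_j$ has density between $1/C$ and $C$. Note that $\ell\bar\sigma\to0$.

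First consider the fit. Every subcube contains a node, except with probability at most $C\rho^{-d}e^{-cn\rho^d}=o(1)$. Fix a $\rho$-cell. For a suitable local lift $F$ of $f_1$, its lifted responses equal $F(X_j)+g_{t_j}(X_j)+\nu'_j$, because these quantities differ from one another by at most $2A\delta+o(1)<1/2$.

Let $F_0$ be the Taylor polynomial of $F$ of degree $\lceil\beta\rceil-1$ at the center of the cell, and put $\Lambda=\rho^\beta+\delta+\bar\sigma$. At the nodes, $|V_j-F_0(U_j)|\le C\Lambda$. Least squares is an orthogonal projection and the number of nodes is fixed, so $|\hat f-F_0|\le C\Lambda$ at the nodes as well.

Markov's inequality says that a polynomial $q$ of degree $m$ satisfies $\|\partial_iq\|_\infty\le2m^2\|q\|_\infty/\rho$ on the cell. Given the spacing of the nodes, $\|q\|_\infty$ is therefore at most twice the maximum of $|q|$ over them. Apply both facts to $\hat f-F_0$, and use $|DF-DF_0|\le C\rho^{\beta-1}$. Then $u=F-\hat f$ satisfies

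$$|Du|\le C\Lambda/\rho\quad\text{on the cell}.\tag{3}$$

Next consider the matching. Shrink $I,J,Q$ in (2) to dyadic sets of side between $\kappa/4$ and $\kappa/2$. Take any dyadic $r$ with

$$\ell^3/n^2\le r^d\le1/n.$$

Each of the $cr^{-d}$ cells in $Q$ is visited from both windows with probability at least $c(nr^d)^2$. These events are pairwise negatively correlated, because the visits are independent and each falls in only one cell. Their count thus has variance at most its mean. By Chebyshev's inequality, the number $M$ of matches satisfies $M\ge cn^2r^d$ with probability $1-o(1)$.

Condition on the odd pairs and on the $r$-cells of the even $U_j$. We have

$$e_j=g_{t_j}(X_j)+R_j,\qquad R_j=F(X_j)-F(U_j)+\nu_j'+u(U_j).$$

Within one cell, $R_j$ is the same function of $(X_j,\nu_j,\nu_j')$ for every $j$. By (3) it lies within $C(\bar\sigma+r\Lambda/\rho)$ of a constant. By Lemma 2, the conditional laws of two matched triples differ by at most $C\min(1,\delta\ell)$ in total variation. Since $r/\rho\le\ell^{-2/d}$, it follows that

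$$|\mathbb ER_i-\mathbb ER_j|\le C\delta\,(\ell\bar\sigma+\ell\rho^\beta+r/\rho)=o(\delta).$$

By (2), the drift terms differ in coordinate $k$ by at least $\delta-C\delta(r+\bar\sigma)$. Hence the $D_{ij}$ are independent, with

$$\mathbb ED_{ij}\ge\delta/2,\qquad |D_{ij}|\le\bar D=C(\bar\sigma+r\rho^{\beta-1}+\delta).$$

Chebyshev's inequality gives $S\ge\sqrt M\delta/4\bar D$, except with probability $16\bar D^2/M\delta^2$. As $z=O(\sqrt{\log\ell})$, it suffices that $\sqrt M\delta/\bar D\ge\ell$. Since $M\ge c\ell^3$, this holds once

$$\delta\ge C\ell\,\frac{\bar\sigma+r\rho^{\beta-1}}{nr^{d/2}}.\tag{4}$$

For $d\ge2$ take $r^d\asymp1/n$. For $d=1$ take the admissible $r$ closest to $\sigma n^{\beta-1}$. Up to powers of $\ell$, the right side of (4) is then at most $n^{-\beta-1}$ if $\sigma n^{\beta-1}$ lies below the admissible range, $(\sigma n^{-\beta-1})^{1/2}$ if it lies inside, and $\sigma n^{-1/2}$ if it lies above. In every case the right side is at most $\ell^K\delta_*$. ∎

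The lower bound must allow for tests that use the whole orbit, including its tightest clusters. The next lemma controls those clusters.

**Lemma 3.** *Let $x_1$ be uniform and $x_{t+1}=T_t(x_t)$ with $T_t\in\mathcal E$. Put $r_{st}=\operatorname{dist}(x_s,x_t)$.*

*(i) For $s\ne t$ and $r\le1$, we have $\mathbb P(r_{st}<r)\le Cr^d$.*

*(ii) If $t,s_1,\dots,s_k$ are mutually more than $L$ apart and $r_i\ge N^{-3}$, then $\mathbb P(r_{s_it}<r_i\text{ for all }i)\le\prod_i(Cr_i^d)$.*

*Proof.* (i) Let $s>t$. The inverse branches $\Psi$ of $T_{s-1}\circ\cdots\circ T_t$ on $[0,1)^d$ have images that partition the torus. Each branch is $\lambda^{-1}$-Lipschitz, and its Jacobian varies by a factor of at most $e^{b\sqrt d/(\lambda-1)}$.

The function $x-\Psi(x)$ comes within $r$ of only boundedly many integer points. For each of them it does so on a set of diameter at most $2r/(1-\lambda^{-1})$. The returning points therefore form a fraction at most $Cr^d$ of each image. The density of $x_t$ is at most $C$, which gives (i).

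(ii) Bound the indicator of a ball $O$ of radius $r\ge N^{-3}$ by $\exp(-\operatorname{dist}(x,O)/r)$. This function has integral at most $Cr^d$ and $[\,\cdot\,]\le N^3$. Multiply a regular density by it and normalize. By Lemma 1(i), the result is regular again after $L$ steps. The probability of visiting prescribed balls at times more than $L$ apart is thus at most the product of the corresponding factors $Cr^d$. Cover the possible positions of $x_t$ by $CN^{3d}$ balls of radius $N^{-3}$, use concentric balls of radius $2r_i$ for the $x_{s_i}$, and sum. ∎

*Proof of Theorem 2(c).* We choose the map at random. Let $v$ be the first unit vector, let $(\psi_k)_{k\in\mathbb Z^d}$ be the real orthonormal Fourier basis, and let $\gamma_k,\gamma_t'$ be independent standard normal variables. Put

$$f(x)=2x+\xi(x)v,\qquad \xi=\ell^{-2}\sum_k(1+|k|^2)^{-q/2}\gamma_k\psi_k,\qquad q=\beta+\frac d2+\frac1\ell .$$

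The part of $\xi$ with $|k|\asymp2^j$ has pointwise standard deviation at most $C\ell^{-2}2^{-j(\beta+1/\ell)}$. Its supremum is at most twice its maximum over a grid of $C2^{jd}$ points. The Gaussian maximal inequality and Bernstein's inequality for trigonometric polynomials give

$$\mathbb E\|\xi\|_{C^\beta}\le C\ell^{-2}\sum_{j\ge0}2^{-j/\ell}\sqrt{j+1}\le C\ell^{-1/2}.$$

Hence $f\in\mathcal E$ with probability $1-o(1)$.

Take $\eta_t=0$ and $\varepsilon_t=\sigma\gamma_t'v/2$. Let $\mathbb P_0$ be the law with $f_t=f$. Let $\mathbb P_1$ be the law with $f_t=f+\delta h_tv$, where $h_t=\mathbf 1\{t>N/2\}$. When $f\in\mathcal E$, these models belong to $H_0$ and $H_1(\delta)$ respectively. It therefore suffices to show that the total variation distance between the two mixture laws of the data tends to zero.

We may reveal $x_1$ and the real numbers $Y_t=\xi(x_t)+\sigma\gamma_t'/2$ for $t<N$, with $\delta h_t$ added under $\mathbb P_1$. They determine the orbit through $x_{t+1}=2x_t+Y_tv$. Each $x_t$ is a function of earlier data, so Gaussian conditioning on these observations works exactly as for prescribed points.

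Given the past, $Y_t$ is thus normal with the same variance under both laws. This variance is positive and the $x_t$ are almost surely distinct, by induction, because the covariance of $\xi$ is strictly positive definite. The two conditional means differ by $\mu_t$ standard deviations, where $\mu_t$ depends only on the past. Let $\Sigma$ be the covariance matrix of the $Y_t$ with the points held fixed. Cholesky factorization and the ridge regression identity give

$$Z:=\sum_t\mu_t^2=\delta^2h^{\mathsf T}\Sigma^{-1}h=\delta^2\min_\varphi\Big\{\ell^4\|\varphi\|_{H^q}^2+\frac4{\sigma^2}\sum_t\big(h_t-\varphi(x_t)\big)^2\Big\}.\tag{5}$$

Here $H^q$ is the Sobolev space with weights $(1+|k|^2)^q$. When $\sigma=0$, the minimum is over exact interpolants.

For $\epsilon>0$, let $\mathbb P'$ use the conditional laws of $\mathbb P_1$ as long as $\sum_{s\le t}\mu_s^2\le\epsilon^2$, and those of $\mathbb P_0$ afterward. The Kullback–Leibler divergence of $\mathbb P'$ from $\mathbb P_0$ is at most $\epsilon^2/2$, so Pinsker's inequality gives $\|\mathbb P_0-\mathbb P'\|_{TV}\le\epsilon/2$. Also $\mathbb P'$ and $\mathbb P_1$ agree on $\{Z\le\epsilon^2\}$. Hence

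$$\|\mathbb P_0-\mathbb P_1\|_{TV}\le\epsilon+\mathbb P_0(Z>\epsilon^2).\tag{6}$$

It remains to show that $Z\to0$ in $\mathbb P_0$-probability.

We construct a competitor in (5). Let $r_0^d=1/(N\ell^3)$, and call $s\ne t$ a *neighbor* of $t$ if $r_{st}<r_0$. Fix a smooth function $\chi$ supported in $\{|x|<1/2\}$ with $\chi(0)=1$. In local coordinates define

$$\varphi_t(x)=\chi\Big(\frac{x-x_t}{r_0}\Big)\prod_s\frac{\langle x-x_s,\,x_t-x_s\rangle}{r_{st}^2},\qquad W_t=\prod_s\frac{C_0r_0}{r_{st}},$$

with both products taken over the $n_t$ neighbors of $t$. Then $\varphi_t$ equals one at $x_t$ and zero at every other point of the orbit.

Put $\bar q=\lceil\beta+d\rceil$. The norm $\sum_{|i|\le\bar q}r_0^{|i|}\|\partial^i\cdot\|_\infty/i!$, taken over the support of $\varphi_t$, is submultiplicative. Each affine factor has norm at most $(2+\sqrt d)r_0/r_{st}$. At most $1+n_t\le2^{n_t}$ supports overlap at any point of the support of $\varphi_t$. Moreover,

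$$(1+|k|^2)^q\le r_0^{-2q}(1+r_0^2|k|^2)^{\bar q}.$$

Take $C_0=2(2+\sqrt d)$ and note that $r_0^{-2/\ell}\le C$. These facts give, for any set $G$ of times,

$$\Big\|\sum_{t\in G}h_t\varphi_t\Big\|_{H^q}^2\le Cr_0^{d-2q}\sum_{t\in G}W_t^2\le Cr_0^{-2\beta}\sum_{t\in G}W_t^2.$$

Put $\Gamma=\ell^2r_0^{-\beta}$ and choose $G=\{t:\sigma\Gamma W_t\le1\}$. Then (5) yields

$$Z\le C\delta^2\sum_t\min(\sigma^{-2},\Gamma^2W_t^2).\tag{7}$$

To bound the $W_t$ under $\mathbb P_0$, condition on $f\in\mathcal E$ and on the noise, so that Lemma 3 applies. Let $E$ be the event that $r_{st}\ge N^{-3}$ for all $s\neq t$, and that $r_{st}\ge2r_0$ whenever $0<|s-t|\le L$. Lemma 3(i) gives

$$\mathbb P_0(E^c)\le CN^{2-3d}+CNLr_0^d\to0.$$

On $E$, any time $t$ and its neighbors are mutually more than $L$ apart. Let $p=\min(d,2)$. Each factor of $W_t^p$ is then at most

$$C\sum_i2^{ip}\,\mathbf 1\{r_{st}<2^{-i}r_0\},$$

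where the sum runs over the $O(\ell)$ integers $i\ge0$ with $2^{-i}r_0\ge N^{-3}$. Sum over the possible sets of neighbors and apply Lemma 3(ii). Since $p\le d$, each neighbor contributes at most $C\ell r_0^d$, so

$$\mathbb E_0\big[W_t^p\mathbf 1_E\big]\le(1+C\ell r_0^d)^N\le2.$$

Hence $\sum_tW_t^p\le N\ell$ with probability $1-o(1)$.

For $d\ge2$, inequality (7) now gives $Z\le C\delta^2\min(N/\sigma^2,\ \Gamma^2N\ell)$. For $d=1$, use $\sum W_t^2\le(\sum W_t)^2$ and $\min(\sigma^{-2},\Gamma^2W_t^2)\le\Gamma W_t/\sigma$ to obtain

$$Z\le C\delta^2\min\big(N/\sigma^2,\ \ \Gamma N\ell/\sigma,\ \ \Gamma^2N^2\ell^2\big).$$

Since $\Gamma=N^{\beta/d}\ell^{2+3\beta/d}$, in both cases $Z\le\ell^C(\delta/\delta_*)^2$. This tends to zero if $K$ is large enough, and (6) completes the proof. ∎

A simple example shows that the neighbor relation alone cannot reach this threshold. Take $d=1$, $\sigma=0$ and $f(x)=2x$, and add $\delta h_t$ to the map under the alternative. Define $\zeta_N=0$ and $\zeta_t=(\zeta_{t+1}-\delta h_t)/2$, so that $|\zeta_t|\le\delta$. If $(x_t)$ is a null orbit, then $(x_t+\zeta_t)$ has the alternative law.

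This shift can change which of $x_s,x_{s'}$ is closer to $x_t$ only if $x_s-x_{s'}$ or $x_s+x_{s'}-2x_t$ lies within $4\delta$ of an integer. For $s\ne s'$, each of these is a nonzero integer multiple of $x_1$, and hence is uniform on the circle. All such comparisons are therefore unchanged with probability at least $1-16N^3\delta$.

Consequently Kennel's statistic computed from the states $x_t$, like every statistic of their $k$-nearest-neighbor graphs, is blind to $\delta=o(N^{-3})$. By Theorem 2(b) with $\beta=m+1$, the present test detects $\delta=N^{-m-2}\ell^K$ in the same example.

The guarantees have limits. The level is an upper bound, and the error $\tau$ is small only once $\ell^2$ exceeds the mixing time by enough to overcome the small dither. Optimality is proved for fully observed expanding maps with $\sigma\le\ell^{-3}$, and the powers of $\ell$ are not sharp. The lower bound uses dynamical noise, so it does not settle the case of measurement noise alone. On fractal attractors only the level is established. The statistic is aimed at changes in the map, and need not see a change in noise variance. No numerical experiments are reported.

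Several earlier ideas enter the construction. Comparing the times of close returns is Kennel's [1], and further tests for dynamical data appear in [6,7]. Schreiber [8] compared prediction errors across segments of a record, and local prediction goes back to Farmer and Sidorowich [9]. Graph-based change-point tests have been adapted to dependent data by block permutation [10]. Ghoshal et al. [11] control the level under absolute regularity by using subsequences, and their test for independent data has threshold $N^{-1/4}$ in smooth parametric families. Absolute regularity of the observations generally fails for deterministic orbits.

Solowjow et al. [12] thin orbits before applying a kernel two-sample test, assuming approximate independence of the thinned sample. Mohr and Neumeyer [13] test residuals in noisy time-series regression, and Rajput [14] uses empirical transfer operators for noisy expanding interval maps.

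The exponent $\beta/d+1/2$ is Bakhvalov's for randomized integration [15], where it is attained by subtracting a fitted approximation [16]. Its crossover with noise is studied in [17]. The closest-return scale $N^{-2/d}$ is established in [18], and close pairs are used for variance estimation in [19]. To my knowledge, the detection boundary (1), its separate one-dimensional regimes, and the matching lower bound from a single orbit are new.
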